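\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Var}{Var}
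\DeclareMathOperator*{\argmin}{argmin}

\title{On the Minimal Error of Empirical Risk Minimization:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof of the theorem of Kur and Rakhlin on the minimal error of Empirical Risk Minimization (ERM) over a convex, uniformly bounded class in random design. The theorem says that ERM cannot beat the squared Gaussian complexity of the class unless a small neighborhood of the regression function carries a constant fraction of that complexity. We bound the cross term in the first-order optimality condition by the empirical $L_1$ error. After this step, symmetrization, contraction and a variance bound are enough; no covering argument or exponential concentration inequality is needed. The resulting bound has explicit constants and holds for every sample size.
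\end{abstract}

\section{Introduction}

Least squares is often run over a model much larger than the data require, usually because the larger model is easier to optimize over. Sometimes this costs little. In convex regression, for instance, the estimator converges faster when the truth is piecewise affine, without being told that it is \citep{guntuboyina2015,han2016}. One would like to know how far such adaptation can go in a general class.

Worst-case lower bounds do not address this question, which calls for a bound at every regression function. \citet{kur2021} proved one for all convex, uniformly bounded classes. Roughly, the squared error of empirical risk minimization (ERM) is at least the squared Gaussian complexity of the whole class, with one exception: in random design, ERM may do better when a very small population ball around the truth is almost as complex as the class. The exception leaves room for interpolating estimators that predict well \citep{belkin2019,bartlett2020}.

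The proof of Kur and Rakhlin, the only one we know of, is considerably more involved than the statement. It combines the concentration theorem of \citet{chatterjee2014}, a net whose size is controlled by Sudakov's minoration, a form of Talagrand's inequality strong enough to survive a union bound over that net, Adamczak's inequality, and Gaussian concentration.

This note proves the theorem with none of these tools. The main obstacle in the original argument is an empirical inner product between two data-dependent functions, one of which is the error of ERM. The other is uniformly bounded, so the inner product is at most a constant times the empirical $L_1$ norm of the error. This norm, unlike the empirical $L_2$ norm, can be compared with its population value to the required accuracy by the contraction principle alone. We use only two textbook inequalities, and their short proofs are included in the appendix.

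\section{Formal Model}

Throughout, $\cF\subseteq[-1,1]^{\cX}$ is a convex class of measurable functions and $f_0\in\cF$. The observations are
\[
    Y_i=f_0(X_i)+\xi_i,\qquad i=1,\ldots,n,
\]
where $\bxi=(\xi_1,\ldots,\xi_n)$ is a standard Gaussian vector independent of the design. The points $X_i$ are either deterministic (fixed design) or i.i.d.\ with law $\PP$ (random design). By ERM we mean any selection
\[
    \hat f_n\in\argmin_{f\in\cF}\ \sum_{i=1}^n\bigl(Y_i-f(X_i)\bigr)^2 .
\]
As in \citet{kur2021}, it is understood that a minimizer exists and that the estimator and the suprema below are measurable. The rule used to break ties plays no role.

Let $\PP_n$ be the empirical measure of the design. We write $\PP h$ and $\PP_n h$ for integrals, $\norm{\cdot}_{\PP}$ and $\norm{\cdot}_n$ for the corresponding $L_2$ norms, and $\inner{\cdot,\cdot}_n$ for the empirical inner product; in particular, $\inner{\bxi,h}_n=n^{-1}\sum_{i}\xi_ih(X_i)$.

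The error in fixed design is $\E\norm{\hat f_n-f_0}_n^2$. Here ERM is a Euclidean projection, and much is known at an individual $f_0$. \citet{chatterjee2014} describes the error through localized Gaussian widths, \citet{bellec2017} gives lower bounds for convex regularized estimators, and \citet{pathak2026} express the width of a convex set through projections onto its dilates. The error in random design is $\E\norm{\hat f_n-f_0}_{\PP}^2$. Results about it typically involve remainders that measure the discrepancy between the two $L_2$ norms (cf.\ \citealp{kur2023}). Our question is how to bound this error from below, by elementary means, when nothing is assumed about that discrepancy.

\section{Main Results}

For a uniformly bounded class $\cG$, set
\[
    \widehat{\cW}(\cG):=\E_{\xi}\sup_{g\in\cG}\inner{\bxi,g}_n,
    \qquad
    \cW(\cG):=\E\,\widehat{\cW}(\cG).
\]
These Gaussian averages are nonnegative, increase with $\cG$, and do not change when $\cG$ is translated by a fixed function. Let $B_{\PP}(f_0,t):=\{f\in\cF:\norm{f-f_0}_{\PP}\le t\}$, and define $B_n(f_0,t)$ in the same way using $\norm{\cdot}_n$.

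\subsection{Fixed Design}

The first step of our argument already gives the fixed design bound, which we record for comparison.

\begin{corollary}\label{cor:fixed}
For any $n$ design points and any $f_0\in\cF$,
\[
    \E_{\xi}\norm{\hat f_n-f_0}_n^2\ \ge\ \tfrac19\,\widehat{\cW}(\cF)^2 .
\]
\end{corollary}

This is Corollary 3.1 of \citet{kur2021}, with $1/9$ in place of $1/64$ and without the correction of order $n^{-1}$.

\subsection{Random Design}

The local richness of $\cF$ at $f_0$ is measured by the radius
\begin{equation}\label{eq:radius}
    t_{n,\PP}(f_0,\cF):=\sup\Bigl\{t\ge0:\ \cW(B_{\PP}(f_0,t))\le\tfrac1{18}\cW(\cF)\Bigr\},
\end{equation}
with the convention $\sup\emptyset=0$.

\begin{theorem}[{\citealp[Theorem 3.1]{kur2021}}, with explicit constants]\label{thm:main}
Suppose that the convex class $\cF\subseteq[-1,1]^{\cX}$ contains $f_1,f_2$ with $\norm{f_1-f_2}_{\PP}\ge1/2$. Then for every $n\ge1$ and every $f_0\in\cF$,
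\[
    \E\int(\hat f_n-f_0)^2\,d\PP\ \ge\ c\,\min\bigl\{\cW(\cF)^2,\ t_{n,\PP}(f_0,\cF)^2\bigr\},
    \qquad c=1512^{-2}.
\]
\end{theorem}

\begin{remark}
The hypotheses on $\cF$, including the existence of $f_1,f_2$, are those of the original theorem, which is stated for large $n$. Kur and Rakhlin define the radius with the threshold $l_\xi\cW(B_n(f_0,1))$, where $l_\xi<256^{-3}$ is an absolute constant fixed in their proof. Since $B_n(f_0,1)\subseteq\cF$, that threshold is at most $\cW(\cF)/18$. Their radius is therefore at most \eqref{eq:radius}, and Theorem~\ref{thm:main} implies their statement in full.
\end{remark}

Their conclusion about local neighborhoods \citep[Corollary 3.2]{kur2021} takes the following explicit form.

\begin{corollary}\label{cor:local}
In the setting of Theorem~\ref{thm:main}, let $r:=(\E\norm{\hat f_n-f_0}_{\PP}^2)^{1/2}$. If $r\le\cW(\cF)/1530$, then
\[
    \cW(B_{\PP}(f_0,85r))>\tfrac1{18}\cW(\cF).
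\]
\end{corollary}

\subsection{General Lower Bound}

All of the above follows from one lemma, which does not need the functions $f_1,f_2$.

\begin{lemma}\label{lem:general}
Let $\cF\subseteq[-1,1]^{\cX}$ be convex and let $f_0\in\cF$. For every realization of the data,
\begin{equation}\label{eq:pointwise}
    \sup_{f\in\cF}\inner{\bxi,f-f_0}_n\ \le\ \inner{\bxi,\hat f_n-f_0}_n+2\,\PP_n|\hat f_n-f_0| .
\end{equation}
In random design, for every $t\ge0$, the probability $q:=\Pr(\norm{\hat f_n-f_0}_{\PP}>t)$ satisfies
\begin{equation}\label{eq:general}
    (1-q)\,\cW(\cF)\ \le\ 7\,\cW(B_{\PP}(f_0,t))+2t+2\sqrt{q/n}.
\end{equation}
\end{lemma}

To obtain Corollary~\ref{cor:fixed}, bound the right-hand side of \eqref{eq:pointwise} by $(\norm{\bxi}_n+2)\norm{\hat f_n-f_0}_n$. Since $\E\norm{\bxi}_n^2=1$, the Cauchy--Schwarz inequality gives $\widehat{\cW}(\cF)\le3(\E_\xi\norm{\hat f_n-f_0}_n^2)^{1/2}$.

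In random design it matters that we keep the $L_1$ norm. Write $w=\cW(B_{\PP}(f_0,t))$. Symmetrization and contraction bound the expected empirical $L_2$ radius of $B_{\PP}(f_0,t)$ by a multiple of $t+\sqrt{w}$. When $w$ is a fixed fraction of $\cW(\cF)$ and $\cW(\cF)\to0$, this is much larger than $\cW(\cF)$ and yields nothing. For the empirical $L_1$ radius the same tools give a multiple of $t+w$, which is what the theorem requires.

Several parts of the argument come from earlier work. Testing first-order optimality against the function best correlated with the noise is the starting point of \citet{kur2021}. They also observe that $f_1,f_2$ force $\cW(\cF)\gtrsim n^{-1/2}$, and they apply symmetrization and contraction separately for each element of their net. Comparing a global supremum, which is large with constant probability, with the expected oscillation on a small ball is the strategy of \citet{lecue2010} in a different lower bound for ERM. What we add is the use of the $L_1$ bound \eqref{eq:pointwise}. It removes the net, and because it holds for every realization, we can average over the design and the noise at once, without passing through a fixed design theorem.

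The next two sections prove the lemma and the theorem.

\section{Proof of Lemma \ref{lem:general}}

\paragraph{Notation}
Let $\hat h:=\hat f_n-f_0$ and $\cH:=B_{\PP}(f_0,t)-f_0$, and define
\[
    S:=\sup_{f\in\cF}\inner{\bxi,f-f_0}_n,
    \qquad
    Z:=\sup_{h\in\cH}\bigl\{\inner{\bxi,h}_n+2\,\PP_n|h|\bigr\}.
\]
Then $\E S=\cW(\cF)$, and $Z\ge0$ because $0\in\cH$.

\begin{proof}[Proof of Lemma \ref{lem:general}]
Fix $f\in\cF$. The segment from $\hat f_n$ to $f$ lies in $\cF$, so the empirical loss has a nonnegative derivative at $\hat f_n$ along it. The residuals are $\xi_i-\hat h(X_i)$, so this says $\inner{\bxi-\hat h,f-\hat f_n}_n\le0$. Using $|f-\hat f_n|\le2$, we get
\[
    \inner{\bxi,f-f_0}_n\ \le\ \inner{\bxi,\hat h}_n+\inner{\hat h,f-\hat f_n}_n\ \le\ \inner{\bxi,\hat h}_n+2\,\PP_n|\hat h| ,
\]
which proves \eqref{eq:pointwise}. In particular, $S\le Z$ on the event $\cA:=\{\hat h\in\cH\}$, whose probability is $1-q$.

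Every $h\in\cH$ satisfies $\PP|h|\le\norm{h}_{\PP}\le t$. By symmetrization and contraction (Lemma~\ref{lem:contraction}),
\begin{equation}\label{eq:mean}
    \E Z\ \le\ \cW(\cH)+2\,\E\sup_{h\in\cH}\bigl(\PP_n|h|-\PP|h|\bigr)+2t
    \ \le\ (1+2\sqrt{2\pi})\,\cW(\cH)+2t\ \le\ 7\,\cW(\cH)+2t .
\end{equation}

Deleting the $i$th summand in the definition of $S$ gives a variable that does not depend on $(X_i,\xi_i)$ and differs from $S$ by at most $2|\xi_i|/n$. By the Efron--Stein inequality (Lemma~\ref{lem:ES}),
\begin{equation}\label{eq:var}
    \Var(S)\ \le\ 4/n .
\end{equation}

Finally, $S\one_{\cA}\le Z$ and the Cauchy--Schwarz inequality give
\[
    (1-q)\,\E S\ =\ \E[S\one_{\cA}]+\E[(S-\E S)\one_{\cA^c}]\ \le\ \E Z+\sqrt{q\Var(S)} .
\]
Substituting \eqref{eq:mean}, \eqref{eq:var} and $\cW(\cH)=\cW(B_{\PP}(f_0,t))$ proves \eqref{eq:general}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

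\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u:=f_1-f_2$. Since $\norm{u}_n\le2$, we have $\E\norm{u}_n\ge\frac12\E\norm{u}_n^2=\frac12\norm{u}_{\PP}^2\ge\frac18$. Given the design, $\inner{\bxi,u}_n$ is a centered Gaussian variable with variance $\norm{u}_n^2/n$. Hence
\[
    \cW(\cF)\ \ge\ \E\max_{j=1,2}\inner{\bxi,f_j}_n\ =\ \tfrac12\,\E|\inner{\bxi,u}_n|\ =\ \frac{\E\norm{u}_n}{\sqrt{2\pi n}}\ \ge\ \frac{1}{8\sqrt{2\pi n}},
\]
and so $2/\sqrt n\le41\,\cW(\cF)$.

Suppose that $t$ and $\cW(B_{\PP}(f_0,t))$ are both at most $\cW(\cF)/18$. Dividing \eqref{eq:general} by $\cW(\cF)$ gives $1-q\le\frac12+41\sqrt q$. Since $q\le\sqrt q$, we get $\frac12\le42\sqrt q$, that is,
\begin{equation}\label{eq:prob}
    \Pr\bigl(\norm{\hat f_n-f_0}_{\PP}>t\bigr)\ \ge\ 84^{-2}.
\end{equation}
Let $t_*:=\min\{\cW(\cF)/18,\ t_{n,\PP}(f_0,\cF)\}$; if $t_*=0$ there is nothing to prove. Because $\cW(B_{\PP}(f_0,t))$ is nondecreasing in $t$, the bound \eqref{eq:prob} applies to every $t\in[0,t_*)$. Letting $t\uparrow t_*$, we obtain $\E\norm{\hat f_n-f_0}_{\PP}^2\ge(t_*/84)^2$. This proves the theorem, as $18\cdot84=1512$.
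\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
Take $t=85r\le\cW(\cF)/18$. By Markov's inequality, $\Pr(\norm{\hat f_n-f_0}_{\PP}>t)\le85^{-2}$ (the probability is zero if $r=0$). So \eqref{eq:prob} fails, which forces $\cW(B_{\PP}(f_0,t))>\cW(\cF)/18$.
\end{proof}

\appendix

\section{Auxiliary Lemmas}

Both lemmas are classical; see \citet[Chapters 4 and 6]{ledoux1991} for the first and \citet[Theorem 3.1]{boucheron2013} for the second. Appendix~\ref{app:proofs} recalls the standard proofs.

\begin{lemma}[Symmetrization and contraction]\label{lem:contraction}
If $\cH$ is a uniformly bounded class and $X_1,\ldots,X_n$ are i.i.d.\ with law $\PP$, then
\[
    \E\sup_{h\in\cH}\bigl(\PP_n|h|-\PP|h|\bigr)\ \le\ \sqrt{2\pi}\;\cW(\cH).
\]
\end{lemma}

\begin{lemma}[Efron--Stein inequality]\label{lem:ES}
Let $S$ be a square-integrable function of independent variables $V_1,\ldots,V_n$, and for each $i$ let $S_i$ be a square-integrable function of $(V_j)_{j\ne i}$. Then
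\[
    \Var(S)\ \le\ \sum_{i=1}^n\E(S-S_i)^2 .
\]
\end{lemma}

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lem:contraction}]
Let $(X_i')$ be an independent copy of the design and let $(\epsilon_i)$ be independent uniform signs. By Jensen's inequality and the exchangeability of $X_i$ and $X_i'$,
\[
    \E\sup_{h}\bigl(\PP_n|h|-\PP|h|\bigr)
    \le\E\sup_h\frac1n\sum_{i=1}^n\epsilon_i\bigl(|h(X_i)|-|h(X_i')|\bigr)
    \le2\,\E\sup_h\frac1n\sum_{i=1}^n\epsilon_i|h(X_i)| .
\]
For any bounded $a,b:\cH\to\R$,
\[
    \sup(a+|b|)+\sup(a-|b|)\le\sup_{h,h'}\bigl\{a(h)+a(h')+|b(h)-b(h')|\bigr\}=\sup(a+b)+\sup(a-b),
\]
where the equality uses the symmetry between $h$ and $h'$. Condition on everything except $\epsilon_i$, and take $b(h)=h(X_i)/n$ and $a(h)$ equal to the sum of the other terms. This shows that replacing $|h(X_i)|$ by $h(X_i)$ does not decrease the expected supremum, and we do so for $i=1,\ldots,n$ in turn. Lastly, $(\epsilon_i|\xi_i|)_i$ has the same law as $\bxi$, and $\E|\xi_i|=\sqrt{2/\pi}$. Jensen's inequality in the variables $|\xi_i|$ therefore gives
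\[
    2\,\E\sup_h\frac1n\sum_{i=1}^n\epsilon_ih(X_i)\le2\sqrt{\pi/2}\;\cW(\cH)=\sqrt{2\pi}\;\cW(\cH).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ES}]
Let $\E_i$ denote conditional expectation given $V_1,\ldots,V_i$, and $\E^{(i)}$ conditional expectation given $(V_j)_{j\ne i}$. The increments $D_i=\E_iS-\E_{i-1}S$ are orthogonal and sum to $S-\E S$. By independence, $D_i=\E_i(S-\E^{(i)}S)$. Since conditional expectations are orthogonal projections,
\[
    \Var(S)=\sum_{i=1}^n\E D_i^2\le\sum_{i=1}^n\E\bigl(S-\E^{(i)}S\bigr)^2\le\sum_{i=1}^n\E(S-S_i)^2 .\qedhere
\]
\end{proof}

\end{document}
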